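\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Local limit theorems and sharp large deviations]{L\'evy--Khintchine theorems: local limit theorems and sharp large deviations}
\author{Claude}
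\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aggarwal and Ghosh proved a central limit theorem for the number of best approximations of a random $m\times n$ matrix with denominator at most $e^T$. We find the probability of each individual value of this number, with relative error $O(1/T)$, throughout a window of length proportional to $T$ around the mean. This gives sharp large deviations with an analytic rate function, a local limit theorem, and the optimal rate in the central limit theorem. The results hold for all $m,n$ and all norms. For vectors they also hold for every self-similar measure not carried by a hyperplane, with the same rate function as for Lebesgue measure.
\end{abstract}

\maketitle

\section{Introduction}

Let $q_k$ be the denominator of the $k$th convergent of a real number. Khintchine and L\'evy showed that $k^{-1}\log q_k\to\pi^2/(12\log2)$ almost everywhere. The transfer operator of the Gauss map gives much finer information, including a local limit theorem \cite{Mo} and large deviation bounds with an analytic rate function \cite{Ta}. See \cite{BV} for related results on rational numbers.

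Cheung and Chevallier \cite{CC} extended the L\'evy--Khintchine theorem to best approximations of matrices; see also \cite{ShW}. Aggarwal and Ghosh \cite{AG} then obtained an almost sure error term and a central limit theorem. They treat all measures satisfying an effective multiple equidistribution condition, called (EMEI), among them the natural measure on the middle-third Cantor set. Their central limit theorem has no rate, and it says nothing about individual values or exponentially rare events. They mention large deviations as a direction for further work. We address two questions.

\medskip
\noindent\textbf{How likely is a matrix to have exactly $k$ best approximations up to a given height?}

\smallskip
\noindent\textbf{Are large deviations on a fractal as rare as they are for Lebesgue measure?}

\subsection{Statement of results}
Fix $m,n\ge1$ and arbitrary norms $\|\cdot\|$ on $\R^m$ and $\R^n$. Let $\langle x\rangle$ be the distance from $x$ to $\Z^m$. A vector $q\in\Z^n\setminus\{0\}$ is a \emph{best denominator} of $\theta\in\mathrm M_{m\times n}(\R)$ if $\langle\theta q\rangle<\langle\theta q'\rangle$ for all integer vectors $q'\ne0,\pm q$ with $\|q'\|\le\|q\|$. List the best denominators as $\pm q_1,\pm q_2,\dots$ by increasing norm, and put
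\[
N(\theta,T)=\#\{k:\|q_k\|\le e^T\}.
\]
The count $\mathcal N$ of \cite{AG} equals $2N$ unless some $\theta q_k$ has two nearest integer points. This can happen only for bounded $q_k$, and for $\ell^p$ norms it has probability zero under the measures below.

We call a probability measure $\mu$ \emph{admissible} in either of two cases:
\begin{itemize}
\item $\mu$ is Lebesgue measure on $\mathrm M_{m\times n}([0,1])$;
\item $n=1$, $\mu=\sum_ip_i(\phi_i)_*\mu$ for finitely many contracting similarities $\phi_i$ of $\R^m$ and weights $p_i>0$, and $\mu$ is not supported on an affine hyperplane.
\end{itemize}
Unequal ratios, rotations and overlaps are allowed.

\begin{thm}\label{thm:LD}
There are $\gamma,\sigma>0$ and a real analytic function $I$ near $\gamma$, with $I(\gamma)=I'(\gamma)=0$ and $I''(\gamma)=\sigma^{-2}$, depending only on $m,n$ and the norms, with the following property. For every admissible $\mu$ there are $\alpha_0>0$ and a positive analytic function $c_\mu$, with $c_\mu(\gamma)=1$, such that
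\[
\mu\{N(\theta,T)=k\}=c_\mu(\alpha)\sqrt{\frac{I''(\alpha)}{2\pi T}}\;e^{-TI(\alpha)}\bigl(1+O(T^{-1})\bigr),\qquad\alpha=\frac kT,
\]
uniformly for $T\ge1$ and integers $k$ with $|\alpha-\gamma|\le\alpha_0$. Moreover
\[
\lim_{T\to\infty}T^{-1}\log\mu\{N(\theta,T)\ge\alpha T\}=-I(\alpha)\qquad(\gamma\le\alpha<\gamma+\alpha_0),
\]
and likewise for the lower tail.
\end{thm}

Write $g_T(k)=(2\pi\sigma^2T)^{-1/2}\exp(-(k-\gamma T)^2/2\sigma^2T)$.

\begin{thm}\label{thm:LLT}
Let $\mu$ be admissible and $T\ge1$. Then
\begin{equation}\label{eq:LLT}
\sup_{k\in\Z}|\mu\{N(\theta,T)=k\}-g_T(k)|\ll\frac1T,\qquad
\sum_{k\in\Z}|\mu\{N(\theta,T)=k\}-g_T(k)|\ll\frac1{\sqrt T}.
\end{equation}
There is also $c>0$ such that, uniformly for $k\ge1$ and $0<\tau\le1$,
\begin{equation}\label{eq:qk}
\mu\{T<\log\|q_k\|\le T+\tau\}=\gamma\tau g_T(k)+O(\tau/T+e^{-cT}).
\end{equation}
\end{thm}

\begin{rem}
By \eqref{eq:LLT}, the central limit theorem of \cite{AG}, whose constants are $2\gamma$ and $2\sigma$, holds for admissible measures with error $O(T^{-1/2})$. This order is optimal because $N$ has atoms of that size. The positivity of $\sigma$ is part of what we prove.
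\end{rem}

\begin{rem}
We do not obtain a large deviation principle for all $\alpha$. The independence of the rate from $\mu$ cannot hold for all $k$. Indeed, for $m=n=1$ the event $N(\theta,T)=1$ says that $\theta$ is within about $e^{-T}$ of an integer. It has Lebesgue measure $\asymp e^{-T}$ and Cantor measure $\asymp e^{-T\log2/\log3}$. Nor can admissibility be replaced by (EMEI); see Proposition \ref{prop:EMEI}.
\end{rem}

As in \cite{AG}, we express $N$ through a cocycle over a diagonal flow, and we bound the measure of its near-discontinuities by the formulas of Siegel and Rogers. We then replace the method of cumulants by a version of the Nagaev--Guivarc'h spectral method. Our Banach space is modelled on the anisotropic spaces of \cite{GL,BT}. Lemma \ref{lem:smooth} exploits the non-integrability of the stable and unstable directions, in the spirit of Dolgopyat's method as used in \cite{Li}. For spectral methods on Sobolev spaces in related settings see \cite{DD,CF}, and for recent local limit theorems for homogeneous flows see \cite{MLLT}.

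Three points need further arguments. First, the cocycle is discontinuous. We therefore use operators that form a semigroup only up to exponentially small errors, and extract a leading eigenvalue by repeated doubling. Second, we must exclude periodicity without a symbolic coding. We do so by showing that a slight distortion of a lattice often destroys exactly one best approximation in a long stretch of its orbit. Third, we pass from Haar measure to fractal measures. Here we use the random walk description of \cite{SiW} and the equidistribution theorem of B\'enard, He and Zhang \cite{BHZ}.

\section{Main results}

Put $Z_T(z)=\int e^{zN(\theta,T)}\,d\mu(\theta)$. Theorems \ref{thm:LD} and \ref{thm:LLT} will follow from the next theorem.

\begin{thm}\label{thm:main}
There is a function $P$, holomorphic near $0$, real on the real axis, and depending only on $m,n$ and the norms, with $P(0)=0$, $\gamma:=P'(0)>0$ and $\sigma^2:=P''(0)>0$, such that the following holds for every admissible $\mu$.
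\begin{enumerate}
\item[(i)] There are $\eta,c>0$ and a holomorphic function $\Theta_\mu$, with $\Theta_\mu(0)=1$, such that
\[
Z_T(z)=\Theta_\mu(z)e^{TP(z)}+O(e^{-cT})\qquad(|z|<\eta).
\]
\item[(ii)] For each $\xi_0>0$ there are $\eta',c'>0$ such that $Z_T(z)=O(e^{-c'T})$ when $|\re z|\le\eta'$ and $\xi_0\le|\im z|\le\pi$.
\end{enumerate}
\end{thm}

Let $d=m+n$, $\lambda=d/m$ and $G=\mathrm{SL}_d(\R)$. Let $\X$ be the space of unimodular lattices in $\R^d$, with Haar probability measure $\mu_\X$. Put
\[
u(\theta)=\begin{pmatrix}I_m&\theta\\&I_n\end{pmatrix},\qquad
a_t=\begin{pmatrix}e^{nt/m}I_m\\&e^{-t}I_n\end{pmatrix},\qquad\Lambda_\theta=u(\theta)\Z^d.
\]
A compactly supported $\mu$ satisfies (EMEI) if there are $l$ and $\delta_1,\delta_2,\ldots>0$ such that
\begin{equation}\label{eq:EMEI}
\int F_0(\theta)\prod_{i=1}^rF_i(a_{t_i}\Lambda_\theta)\,d\mu=\mu(F_0)\prod_{i=1}^r\mu_\X(F_i)+O_r\Bigl(e^{-\delta_r\mathsf D}\prod_{i=0}^r\|F_i\|_{C^l}\Bigr)
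\end{equation}
for smooth $F_0$ and $F_1,\dots,F_r\in C_c^\infty(\X)$. Here $\mathsf D$ is the least of the numbers $t_i>0$ and $|t_i-t_j|$, $i\neq j$. Lebesgue measure has this property; see \cite{AG,BG}.

\begin{prop}\label{prop:EMEI}
Let $d\ge3$ and let $\e(T)\to0$. There are a probability measure $\mu$ satisfying (EMEI) and times $T_j\to\infty$ with $\int(-1)^{N(\theta,T_j)}d\mu\ge\e(T_j)$.
\end{prop}

Since $\sum_k(-1)^kg_T(k)=O(T^{-1/2})$, condition (EMEI) implies no rate at all for the sum in \eqref{eq:LLT}.

\subsection{Notation and quoted results}
Write the Lie algebra of $G$ as $\mathfrak g=\mathfrak u^-\oplus\mathfrak m\oplus\mathfrak u$, where $\mathrm{Ad}(a_t)$ acts on the summands by $e^{-\lambda t},1,e^{\lambda t}$. The corresponding connected groups are $U^-,M,U$. The Hilbert--Schmidt norm $|\cdot|$ defines a right invariant metric on $G$, and so a metric on $\X$. For $0<s\le1$ put
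\[
|\varphi|_s=\|\varphi\|_2+\sup_{0\ne Y\in\mathfrak g}|Y|^{-s}\|\varphi\circ\exp Y-\varphi\|_2,
\]
and let $\cH^s\subset L^2(\X)$ be the Banach space with this norm. Define $|\varphi|^-_s$ in the same way, using only $Y\in\mathfrak u^-$. The norm $\|\cdot\|_{\rm Lip}$ includes the supremum norm. The constants $c,C>0$ may change from line to line.

We use the following results. They are stated in the sources for smooth functions. The forms below follow, with a smaller $c$, by mollifying and cutting off in the cusp.
\begin{enumerate}
\item[(E1)] If $\mu_\X(\varphi)=0$, then $|\langle\varphi\circ g,\varphi\rangle|\ll|g|^{-c}|\varphi|_{1/8}^2$ for $g\in G$ \cite{KM1}.
\item[(E2)] For $\Lambda$ in a fixed compact set, the average of $\varphi(a_{-t}\exp(Y)\Lambda)$ over a fixed cube in $\mathfrak u^-$ is $\mu_\X(\varphi)+O(e^{-ct}\|\varphi\|_{\rm Lip})$ \cite{KM1,KM2}.
\item[(E3)] For admissible $\mu$ we have $\int\varphi(a_t\Lambda_\theta)d\mu=\mu_\X(\varphi)+O(e^{-ct}\|\varphi\|_{\rm Lip})$. See \cite{KM1,KM2} and \cite[Theorem 1.2]{BHZ}.
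\item[(E4)] Let $n=1$. For $\phi(\theta)=r_\phi O_\phi\theta+b_\phi$ with $O_\phi\in\mathrm{SO}(m)$, put $m_\phi=a_{(\log r_\phi)/\lambda}\diag(O_\phi,1)$ and $g_\phi=m_\phi^{-1}u(b_\phi)$. Fix a law on such similarities under which $r_\phi+r_\phi^{-1}+|b_\phi|$ has a finite moment of positive order, and whose stationary probability measure exists and is not supported on a hyperplane. If $\phi$ is a composition of $p$ independent maps with this law, then $\mathbb E\,\varphi(g_\phi\Z^d)=\mu_\X(\varphi)+O(e^{-cp}\|\varphi\|_{\rm Lip})$ \cite[Theorem 1.3]{BHZ}.
\end{enumerate}
We also use the mean value formulas \cite{Si,Ro}. The $\mu_\X$-mean of the sum of a function over the nonzero lattice vectors is its Lebesgue integral. For $d\ge3$ the same holds for sums over linearly independent pairs.

\section{The cocycle $f_T$}

Let $\pi_1,\pi_2$ be the projections of $\R^d$ to $\R^m,\R^n$, and put
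\[
C_v=\{w:\|\pi_1w\|\le\|\pi_1v\|,\ \|\pi_2w\|\le\|\pi_2v\|\}.
\]
A nonzero $v\in\Lambda$ is \emph{minimal} if $\Lambda\cap C_v=\{0,\pm v\}$. Let $f_T(\Lambda)$ be the number of minimal pairs $\pm v$ with $1<\|\pi_2v\|\le e^T$. Then
\[
f_{T+T'}=f_T+f_{T'}\circ a_T.
\]
By Minkowski's theorem there is $C_0\ge1$ such that
\begin{equation}\label{eq:mink}
\|\pi_1v\|^m\|\pi_2v\|^n\le C_0
\end{equation}
whenever the interior of $C_v$ contains no nonzero lattice vector. The next two lemmas are variants of results in \cite[\S\S3--4]{AG}.

\begin{lem}\label{lem:corr}
We have $f_T\ll1+T$. For all sufficiently large $t$, all $\theta$ and all $T\ge0$,
\[
N(\theta,t+T)=N(\theta,t)+f_T(a_t\Lambda_\theta).
\]
\end{lem}

\begin{proof}
Among the vectors counted by $f_1$, let $v$ maximise $\|\pi_1v\|$. All of them lie in $eC_v$, and no two differ by an element of $\frac12C_v$. So $f_1\ll1$.

By Dirichlet's theorem a best denominator satisfies $\langle\theta q\rangle\ll\|q\|^{-n/m}$. For large $q$ this is less than half the length of every nonzero vector of $\Z^m$. Then there is a unique $p$ with $\|p+\theta q\|=\langle\theta q\rangle$, and $(p+\theta q,q)$ is minimal in $\Lambda_\theta$. Conversely, if this vector is minimal and $q\ne0$, then $q$ is a best denominator.
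\end{proof}

Let $\mathcal B=\{\|\pi_1v\|\le2C_0,\ \|\pi_2v\|\le3\}$. Let $\Sigma$ be the closed set of lattices that contain either a vector $v\in\mathcal B$ with $\|\pi_2v\|=1$, or independent $v,w\in\mathcal B$ with $\|\pi_jv\|=\|\pi_jw\|$ for some $j$. Write $\Sigma_\e$ for its closed $\e$-neighbourhood, and put $\cT_T=\{0,1,\dots,\lfloor T\rfloor\}\cup\{T\}$.

\begin{lem}\label{lem:sing}
We have $\mu_\X(\Sigma_\e)\ll\e$. The function $f_T$ is constant near every $\Lambda$ with $a_t\Lambda\notin\Sigma$ for all $t\in\cT_T$. Consequently
\begin{equation}\label{eq:cont}
\mu_\X\{f_T\circ\exp Y\ne f_T\}\ll\sum_{t\in\cT_T}|\mathrm{Ad}(a_t)Y|.
\end{equation}
\end{lem}

\begin{proof}
A lattice in $\Sigma_\e$ has bounded vectors satisfying one of the defining equalities up to $O(\e)$. These vectors, or pairs, fill a volume $O(\e)$, so the mean value formulas give the first claim. For pairs with $d=2$, apply Siegel's formula to $v\pm w$, one of which has a coordinate $O(\e)$.

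By \eqref{eq:mink}, only finitely many lattice vectors affect $f_T$ near $\Lambda$. Suppose that arbitrarily small perturbations change whether $v$ is counted. Then either $\|\pi_2v\|\in\{1,e^T\}$, or some $w\in\Lambda\cap C_v$ independent of $v$ has $\|\pi_jw\|=\|\pi_jv\|$ for some $j$. In both cases $a_t\Lambda\in\Sigma$ for some $t\in\cT_T$. For \eqref{eq:cont}, apply this along the path $\exp(rY)\Lambda$, $0\le r\le1$.
\end{proof}

Since the norms need not be smooth, we use the following substitute for differentiation. For $x\in\R^m$ choose, measurably, a functional $\nu_x$ of dual norm one with $\nu_x(x)=\|x\|$. Then
\begin{equation}\label{eq:subgrad}
\nu_x(x'-x)\le\|x'\|-\|x\|\le\nu_{x'}(x'-x).
\end{equation}
Sorting points by the approximate value of $\nu_x$ splits $\R^m$ into $O(\eta^{-m})$ classes. On each class, the norm differs from one of its supporting functionals by an $\eta$-Lipschitz function.

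\begin{lem}\label{lem:reg}
Let $\mu$ be admissible. There is $\kappa>0$ such that, for $0<r\le1$ and $t\ge0$:
\begin{enumerate}
\item[(a)] balls of radius $r$ have measure $O(r^\kappa)$;
\item[(b)] $\mu\{\theta:N(\cdot,t)\text{ is not constant on }B(\theta,r)\}\ll e^{Ct}r^\kappa$;
\item[(c)] $\mu\{\theta:a_t\Lambda_\theta\in\Sigma_\e\}\ll\e+e^{-ct}$;
\item[(d)] if $\epsilon>0$ is fixed and $r=e^{-(\lambda+\epsilon)t}$, the measure in (b) is exponentially small in $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Lebesgue measure on a cube is self-similar, so we treat both cases together. Let $K=\supp\mu$, and let $c_0>0$ be its least width in any direction. Call a set $S$ \emph{$r$-flat} if some unit linear functional $\ell$ satisfies
\[
|\ell(\theta-\theta')|\le\frac{c_0}{4\operatorname{diam}K}|\theta-\theta'|+r\qquad(\theta,\theta'\in S).
\]
Fix $p_0$ such that cylinders of generation $p_0$ have diameter at most $c_0/4$. A cylinder of ratio $r'>4r/c_0$ has two subcylinders, $p_0$ generations down, on which the values of $\ell$ are at least $c_0r'/2$ apart. The set $S$ misses one of them. Revealing the random digits $p_0$ at a time gives $\mu(S)\ll r^\kappa$. This includes (a).

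For (b), put $Q=e^t$. If $N(\cdot,t)$ is not constant on $B(\theta,r)$, then $\langle\theta'q\rangle=\langle\theta'q'\rangle$ at some point of the ball, for some nonzero $q'\ne\pm q$ of norm at most $Q$. So $\|p+\theta q\|-\|p'+\theta q'\|=O(Qr)$ for one of $O(Q^{C})$ integer quadruples.

For functionals $\nu,\nu'$ of dual norm one, the functional $\theta\mapsto\nu(\theta q)-\nu'(\theta q')$ has norm $\gg1/Q$. Indeed, if $q,q'$ are independent, then $q$ is at distance $\gg1/Q$ from $\R q'$. Otherwise they are multiples of one integer vector by integers of different absolute values. By \eqref{eq:subgrad}, with $\eta$ a small multiple of $Q^{-2}$, the exceptional set is covered by $O(Q^C)$ sets that are $O(Q^2r)$-flat. This proves (b).

For (c), apply (E3) to a Lipschitz majorant, after increasing $\e$ to $e^{-ct}$ if necessary. For (d), apply (b) at time $t_0=\beta t$, with $\beta>0$ small. The remaining count $f_{t-t_0}(a_{t_0}\Lambda_{\theta'})$ is constant on the ball unless $a_j\Lambda_\theta\in\Sigma_{e^{-\epsilon t}}$ for some $j\in t_0+\cT_{t-t_0}$. Now use (c).
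\end{proof}

\section{Aperiodicity of $f_T$}

For $d=2$, call a function \emph{even} if it is invariant under $J=\diag(-1,1)$. This restriction is needed below because convergents alternate around their limit. For $d\ge3$, we let the word ``even'' impose no condition.

\begin{prop}\label{prop:aper}
If $\xi\in\R\setminus2\pi\Z$, the unitary operator $\cU\varphi=e^{i\xi f_1}\varphi\circ a_1$ has no even eigenfunction in $L^2(\X)$.
\end{prop}

\begin{proof}
Let $h$ be an even eigenfunction. We show that $e^{i\xi}=1$. Since $a_1$ is ergodic, we may take $|h|=1$, and the eigenspace is one-dimensional. The cocycle identity therefore gives constants $\zeta_T$ with
\begin{equation}\label{eq:eig}
e^{i\xi f_T}\,h\circ a_T=\zeta_Th\qquad(T\ge0).
\end{equation}

\smallskip\noindent\textbf{Case $m=n=1$.}
For $g\in U^-$,
\[
\frac{h(g\Lambda)}{h(\Lambda)}=e^{i\xi(f_T(g\Lambda)-f_T(\Lambda))}\frac{h(a_Tg\Lambda)}{h(a_T\Lambda)}.
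\]
As $T\to\infty$ through the integers, the last ratio tends to $1$ in measure. The exponent is almost surely eventually constant, by \eqref{eq:cont} for $f_1$ and Borel--Cantelli. Hence $h\circ g/h\in e^{i\xi\Z}$ almost everywhere. Reversing time gives the same for $g\in U$, and so for all $g\in G$. Thus the continuous character $\zeta_T$ has countable image, and $\zeta_T=1$.

Now \eqref{eq:eig} shows that $h$ defines an eigenfunction, with eigenvalue $e^{-i\xi}$, of the return map to the set of lattices having a minimal vector with $\|\pi_2v\|=1$. Modulo $J$, this map is the natural extension of the Gauss map \cite{Ar}, which is mixing. So $e^{i\xi}=1$.

\smallskip\noindent\textbf{Case $m=1<n$.}
The sum $b(\Lambda)=\sum_{\pm v}(1_{\|\pi_2v\|>1}-1_{\|\pi_1v\|\le1})$ over minimal pairs is finite by \eqref{eq:mink}. It satisfies $b-b\circ a_T=f_T-f'_{nT/m}\circ a_T$, where $f'$ is defined like $f$ with $\pi_1$ and $\pi_2$ exchanged. Therefore $he^{-i\xi b}$ satisfies \eqref{eq:eig} for $-\xi$, the cocycle $f'$ and the reversed, rescaled flow. This reduces us to the next case.

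\smallskip\noindent\textbf{Case $m\ge2$.}
We construct a one-parameter group $(b_\e)\subset M$ and times $T(\e)$ with
\begin{equation}\label{eq:jump}
\liminf_{\e\downarrow0}\mu_\X\{f_{T(\e)}\circ b_\e-f_{T(\e)}=-1\}>0.
\end{equation}
This suffices. Indeed, $b_\e$ commutes with $a_T$, so \eqref{eq:eig} gives
\[
\|e^{i\xi(f_T\circ b_\e-f_T)}-1\|_2\le2\|h\circ b_\e-h\|_2\longrightarrow0
\]
uniformly in $T$.

Call an independent pair $(v',w')$ in a lattice \emph{critical} if $\|\pi_1w'\|=\|\pi_1v'\|$, $\|\pi_2w'\|\le\|\pi_2v'\|$, and no nonzero lattice vector in $C_{v'}$ has $\|\pi_1\cdot\|<\|\pi_1v'\|$. Along a path in $\mathrm{SL}_m(\R)\times\{I_n\}$ the second coordinates do not move. So a vector $v'$ with $\pi_2v'\neq0$ can gain or lose minimality only if it is the first member of a critical pair at some moment.

\smallskip\emph{Step 1: two vectors.}
Every plane in $\R^m$ contains unit vectors $x,x'$ with $1<\|x\pm x'\|<2$. If its unit disc is a parallelogram, identify it with $[-1,1]^2$ and take $(1,\frac12)$ and $(-\frac12,1)$. Otherwise take the tangent line at a smooth point of the unit circle. It meets the circle in a segment, possibly a point, of length less than $2$. Let $x$ be the midpoint of this segment and $x'$ a unit vector parallel to the tangent.

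For integers $i\ge j\ge1$ we have $\|ix\pm jx'\|\ge i\|x\pm x'\|-(i-j)>1$, and symmetrically. So $\pm x,\pm x'$ are the only nonzero vectors of norm at most $1$ in $\Z x+\Z x'$. Also, since $\|x\pm x'\|<2$, supporting functionals at points near $x$ are uniformly linearly independent of those at points near $x'$.

\smallskip\emph{Step 2: a lattice.}
Put $v=(rx,y)$ and $w=(rx',y')$. Here $\|y\|=2$, and $y'$ is a small nonzero multiple of a fixed vector, which is independent of $y$ if $n\ge2$. For small $r$, the group $\Z v+\Z w$ has small covolume in its span. Since $d\ge3$, we can extend $v,w$ to a basis of some $\Lambda_0\in\X$ whose vectors outside that span are all long. Then $\Lambda_0\cap C_v=\{0,\pm v,\pm w\}$. For $g$ near the identity, $gv$ is minimal in $g\Lambda_0$ exactly when
\[
F(g):=\|\pi_1gv\|-\|\pi_1gw\|<0.
\]

We claim that, if $y'$ is small in terms of $r$ and $g$ is near the identity, the only possible critical pairs in the span of $gv,gw$ are $(\pm gv,\pm gw)$. Let $(v',w')$ be such a pair. If $\|\pi_1v'\|\le\|\pi_1gw\|$, the claim follows from Step 1. Otherwise criticality gives $\|\pi_2w'\|\le\|\pi_2v'\|<\|\pi_2gw\|$. For $n\ge2$ this makes both vectors multiples of $gw$, which is impossible. For $n=1$, the vector $\pi_2(v')\pi_1(w')-\pi_2(w')\pi_1(v')$ is a nonzero integer multiple of the corresponding vector for $gv,gw$, so it has norm $\gg r$. By \eqref{eq:mink} its norm is also $\ll\|y'\|^{1-1/m}$. This is a contradiction for small $y'$.

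\smallskip\emph{Step 3: an isolated jump.}
Choose $H\in\mathfrak{sl}_m(\R)$ with $Hx=x$ and $Hx'=-x'$, and put $b_\e=\diag(e^{\e H},I_n)$. Near the identity, $F$ increases along this flow with slope at least $r$, and $F$ vanishes at the identity. By Fubini's theorem, for a small fixed neighbourhood $\Omega$ of the identity, the set
\[
\cA_\e=\{g\Lambda_0:g\in\Omega,\ F(g)<0\le F(b_\e g)\}
\]
has measure at least $2c_*\e$ for small $\e$, with $c_*>0$.

Let $\cC_\e$ be the set of $\Lambda$ for which some $b_t\Lambda$, $0\le t\le\e$, has a critical pair with $1<\|\pi_2v'\|\le e$. Then $\cA_\e\subset\cC_\e\subset\Sigma_{C\e}$, and $f_1\circ b_\e=f_1$ outside $\cC_\e$.

Fix $T_0$. Remove from $\cA_\e$ the lattices whose path has a critical pair with $e^{-T_0}\le\|\pi_2v'\|\le e^{T_0+1}$ other than those coming from $(\pm v,\pm w)$. Call the remainder $\cA'_\e$. We show that the removed set has measure $O_{T_0}(\e^2)$.

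There are finitely many candidate pairs $(v',w')$ in $\Lambda_0$. By Step 2 none spans the same plane as $v,w$. For each one we must estimate the set where $F$ and the analogous function $F'$ are both $O(\e)$. These are functions of the $m\times d$ matrix $\pi_1g$, and $g\mapsto\pi_1g$ is a submersion. By \eqref{eq:subgrad}, on each of finitely many classes, $(F,F')$ differs by a map with arbitrarily small Lipschitz constant from a linear map
\[
(\nu_1\otimes v-\nu_2\otimes w,\ \ \nu_3\otimes v'-\nu_4\otimes w').
\]
The first tensor has rank two by Step 1, and the second is nonzero. They are not proportional, since the two planes differ. By compactness they are uniformly independent. So in each class our set meets every translate of a suitable $2$-plane in a set of diameter $O(\e)$. This gives the bound.

Thus $\mu_\X(\cA'_\e)\ge c_*\e$ for small $\e$. For $\Lambda\in\cA'_\e$ we have $f_1(b_\e\Lambda)-f_1(\Lambda)=-1$, and $a_j\Lambda\notin\cC_\e$ for integers $0<|j|\le T_0$.

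\smallskip\emph{Step 4: other jumps.}
A lattice in $\cC_\e$ contains a bounded independent pair with $\|\pi_1v'\|-\|\pi_1w'\|=O(\e)$. These pairs fill a volume $O(\e)$. In polar coordinates for $\pi_1v'$ and $\pi_1w'$, one sees that all but volume $c_*\e/8$ of them lie in a compact set of independent pairs not depending on $\e$.

The measure $\int\sum_{(v',w')}\delta_{(\Lambda,v',w')}\,d\mu_\X$ is $G$-invariant. By Rogers' formula it projects to Lebesgue measure on the independent pairs, which form a single $G$-orbit. Its conditional measures on $\X$ are therefore translates of one probability measure, and they are tight over compact sets of pairs. Hence there is a compact $K\supset\Omega\Lambda_0$ with
\begin{equation}\label{eq:tight}
\mu_\X(\cC_\e\setminus K)\le c_*\e/4
\end{equation}
for all small $\e$.

Put $\cC'_\e=\cC_\e\cap K$. Since $U^-$ preserves $\pi_1$, the thickening of $\cC'_\e$ by a unit cube in $U^-$ still has measure $O(\e)$. Average over that cube, and apply (E2) to a majorant of $1_{\Sigma_{C\e}}$ as in Lemma \ref{lem:reg}(c). This gives
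\[
\mu_\X(\cC'_\e\cap a_j\cC'_\e)\ll_K\e(\e+e^{-c|j|})
\]
for $j>0$, and then for $j<0$ by invariance.

Let $T=\lfloor\beta/\e\rfloor$. For $0\le i<T$, consider the event that $a_i\Lambda\in\cA'_\e$ and $a_j\Lambda\notin\cC'_\e$ for all other integers $j\in[0,T)$. These events are disjoint. Each has measure at least $c_*\e-O_K(\e(\beta+e^{-cT_0}))\ge c_*\e/2$, if $\beta$ is small and $T_0$ is large. Discard the lattices with some $a_j\Lambda\in\cC_\e\setminus K$, $0\le j<T$. By \eqref{eq:tight}, a set of measure at least $c_*T\e/4$ remains, and on it $f_T\circ b_\e-f_T=-1$. This proves \eqref{eq:jump}.
\end{proof}

\section{Proof of the main results}

For $k\ge0$, let $A_k\varphi$ be the average of $\varphi\circ u(\vartheta)$ over $\vartheta\in[-2^{-k},2^{-k}]^{mn}$. The remaining ingredient is the following statement about Haar measure, proved in Section \ref{sec:op}.

\begin{thm}\label{thm:haar}
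There is a holomorphic function $P$ near $0$, with $P(0)=0$, such that an estimate
\begin{equation}\label{eq:haar}
\|A_kD\|_2\ll2^ke^{-cS}\qquad(k\ge0,\ S\ge1)
\end{equation}
holds uniformly for each of the following families:
\begin{enumerate}
\item[(a)] $D=e^{zf_{S+\tau}}-e^{\tau P(z)}e^{zf_S}$, with $z$ near $0$ and $0\le\tau\le1$;
\item[(b)] $D=e^{zf_S}$, with $z$ near a given $i\xi$, $\xi\in\R\setminus2\pi\Z$;
\item[(c)] $D=(-1)^{f_S}\,\Phi\circ a_S$, with $d\ge3$ and $\|\Phi\|_\infty+|\Phi|^-_{1/8}\le1$.
\end{enumerate}
\end{thm}

\subsection{From Haar measure to admissible measures}
Block Gaussian elimination shows that, for small $Y\in\mathfrak g$ and bounded $\vartheta$,
\begin{equation}\label{eq:gauss}
u(\vartheta)\exp Y=\exp(Y')u(\vartheta'),\qquad Y'\in\mathfrak m\oplus\mathfrak u^-,\quad|Y'|\ll|Y|.
\end{equation}
The map $\vartheta\mapsto\vartheta'$ is $O(|Y|)$-close to the identity in $C^1$. So it changes the uniform measure on $[-2^{-k},2^{-k}]^{mn}$ by $O(2^k|Y|)$ in total variation.

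For Lebesgue measure we use Margulis' thickening argument.

\begin{lem}\label{lem:thick}
Let $w$ be a function on $(\R/\Z)^{mn}$ and $D$ a Borel function on $\X$, both bounded by $1$. Let $\rho=2^{-k}$ and $t\ge0$. Suppose $|D\circ\exp Y-D|\le\mathcal O\le2$ for all $Y\in\mathfrak m\oplus\mathfrak u^-$ with $|Y|\le\rho$. Then
\[
\int w(\theta)D(a_t\Lambda_\theta)\,d\theta\ll\rho+\sup_{|\vartheta|_\infty\le\rho e^{-\lambda t}}\|w(\cdot+\vartheta)-w\|_1+\int\mathcal O(a_t\Lambda_\theta)\,d\theta+\rho^{-2d^2}\|A_kD\|_2.
\]
\end{lem}

\begin{proof}
Translating $\theta$ and averaging, we may replace $D$ by $A_kD$ at the cost of the second term. It remains to bound $\int|A_kD|(a_t\Lambda_\theta)d\theta$. Let $Y\in\mathfrak m\oplus\mathfrak u^-$ with $|Y|\le c\rho^2$. Since $|\mathrm{Ad}(a_t)Y|\le|Y|$, \eqref{eq:gauss} gives
\[
|A_kD(a_t\exp(Y)\Lambda_\theta)-A_kD(a_t\Lambda_\theta)|\ll\rho+A_k\mathcal O(a_t\Lambda_\theta).
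\]
Average over $Y$ and $\theta$. The law of $\exp(Y)\Lambda_\theta$ has density $O(\rho^{-2d^2})$ with respect to $\mu_\X$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:transfer}
Let $\mu$ be admissible. Consider one of the families (a), (b) of Theorem \ref{thm:haar}. There are $\beta,c'>0$ such that, with $S=\beta T$, $t=T-S$ and $T$ large,
\[
\int e^{zN(\theta,t)}D(a_t\Lambda_\theta)\,d\mu(\theta)\ll e^{(C|\re z|-c')T}.
\]
\end{prop}

\begin{proof}
Put $w=e^{zN(\cdot,t)}$. After dividing $w$ and $D$ by $Ce^{C|\re z|T}$, we may assume that they are bounded by $1$. Let $\cT=\cT_S\cup\cT_{S+\tau}$, with $\tau=0$ in case (b). Let $\rho\asymp e^{-\epsilon S}$ be a power of $2$, where $\epsilon\in(0,1)$ will be small.

For Lebesgue measure take $\beta=1/2$, and apply Lemma \ref{lem:thick} with $\mathcal O$ equal to twice the indicator of $\bigcup_{j\in\cT}a_{-j}\Sigma_\rho$. Lemma \ref{lem:reg}(c),(d) and \eqref{eq:haar} make every term exponentially small.

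Now let $n=1$ and let $\mu$ be self-similar. Compose independent copies of the defining maps until the composition first preserves orientation. The stopping time has exponential tails and $\mu$ remains stationary, so the resulting law satisfies the hypotheses of (E4). Write $\theta=\phi(\theta')$, where $\phi$ is a composition of $p$ such maps and $\theta'\sim\mu$ is independent of $\phi$. Then
\[
a_t\Lambda_\theta=h_\phi u(\theta')g_\phi\Z^d,\qquad h_\phi=a_tm_\phi\in M.
\]
By Cram\'er's theorem we can choose $p\asymp T$ so that $r_\phi e^{\lambda t}\in[\rho^2,\rho]$ outside an event of exponentially small probability. The set of elements $a_r\diag(O,1)$ with $e^{\lambda r}\in[\rho^2,\rho]$ and $O\in\mathrm{SO}(m)$ has a $c\rho$-net $\mathcal K$ of size $O(\rho^{-d^2})$. Let $\tilde h_\phi\in\mathcal K$ be nearest to $h_\phi$.

Let $\chi$ be $0$ on $[0,1]$, $1$ on $[2,\infty)$, and linear in between. Put
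\[
\tilde D(\Lambda)=D(\Lambda)\prod_{j\in\cT}\chi\bigl(e^S\dist(a_j\Lambda,\Sigma)\bigr).
\]
By Lemma \ref{lem:sing}, $\|\tilde D\|_{\rm Lip}\ll e^{(\lambda+1)S}$ and $\|\tilde D-D\|_2\ll e^{-S/3}$.

By Lemma \ref{lem:reg}, outside another event of exponentially small probability, $w$ is constant on $\phi(\supp\mu)$ and $a_{t+j}\Lambda_\theta\notin\Sigma_{2\rho}$ for all $j\in\cT$. Fix $\theta_0\in\supp\mu$. Off the exceptional events,
\[
w(\theta)D(a_t\Lambda_\theta)=w(\phi(\theta_0))\,\tilde D(\tilde h_\phi u(\theta')g_\phi\Z^d).
\]
Integrate first over $\theta'$. Up to an exponentially small error, our integral is bounded by
\[
\sum_{h\in\mathcal K}\mathbb E\,\Psi_h(g_\phi\Z^d),\qquad\text{where }\Psi_h(\Lambda)=\Bigl|\int\tilde D(hu(\theta')\Lambda)\,d\mu(\theta')\Bigr|.
\]
We have $\|\Psi_h\|_{\rm Lip}\ll\rho^{-2}e^{(\lambda+1)S}$. Choose $\beta$ so small that the total error in (E4) is exponentially small. It then suffices to show that $\|\Psi_h\|_2\ll\rho^{d^2+1}$.

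Define $\vartheta$ by $u(\vartheta)=hu(\theta'-\theta'')h^{-1}$. Then
\[
\|\Psi_h\|_2^2=\iint\langle D\circ u(\vartheta),D\rangle\,d\mu(\theta')d\mu(\theta'')+O(e^{-S/3}).
\]
Fix $b\ge2$, and choose $k$ with $2^{-k}\asymp\rho^{3b}$. By Lemma \ref{lem:reg}(a), we have $|\vartheta|\ge\rho^{2b}$ outside a set of pairs of measure $O(\rho^{\kappa b})$.

Conjugation by $M$ acts on $\mathfrak u=\R^m$ through the identity component of $\mathrm{GL}_m(\R)$. So for such $\vartheta$, and $|\vartheta_1|_\infty\le2^{-k}$, there is $g\in M$ within $O(\rho^b)$ of the identity with $u(\vartheta+\vartheta_1)=gu(\vartheta)g^{-1}$. By \eqref{eq:cont},
\[
\langle D\circ u(\vartheta+\vartheta_1),D\rangle=\langle(D\circ g)\circ u(\vartheta),D\circ g\rangle=\langle D\circ u(\vartheta),D\rangle+O((S\rho^b)^{1/2}).
\]
The average of the left side over $\vartheta_1$ has modulus at most $\|A_kD\|_2$. Hence
\[
\|\Psi_h\|_2^2\ll\rho^{\kappa b}+(S\rho^b)^{1/2}+\rho^{-3b}e^{-cS}+e^{-S/3}.
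\]
Take $b$ large and then $\epsilon$ small.
\end{proof}

\subsection{Deduction of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:haar}]
By Lemma \ref{lem:corr} and Proposition \ref{prop:transfer}, for small $z$ and $0\le\tau\le1$,
\[
Z_{T+\tau}(z)-e^{\tau P(z)}Z_T(z)=O(e^{-cT}).
\]
Shrink the disc so that $|P|\le c/2$. Telescoping shows that $e^{-TP}Z_T$ converges uniformly to a function $\Theta_\mu$, and gives (i). Since $Z_T>0$ on the real axis, $P$ and $\Theta_\mu$ are real there. Part (ii) follows from family (b) and compactness.

Integrating \eqref{eq:haar} with $k=0$ gives an expansion of the same form for $\mu_\X(e^{zf_T})$. Differentiating its logarithm at $0$, we get $P'(0)=\mu_\X(f_1)$ and $\operatorname{Var}(f_T)=TP''(0)+O(1)$.

Suppose $P''(0)=0$. Then $f_T-\gamma T$ is bounded in $L^2$. A weak limit point $g$ of its Ces\`aro averages is real and even, and satisfies $f_1-\gamma=g-g\circ a_1$. So $e^{ig}$ is an eigenfunction of $\cU$ for $\xi=1$, contrary to Proposition \ref{prop:aper}. Thus $\sigma^2>0$. In particular $f_1\ne0$, so $\gamma>0$.
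\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:LD} and \ref{thm:LLT}]
For $\alpha$ near $\gamma$, let $z$ be the small real solution of $P'(z)=\alpha$. Put $I(\alpha)=z\alpha-P(z)$ and $c_\mu(\alpha)=\Theta_\mu(z)$, so that $I''(\alpha)=1/P''(z)$. Choose $\xi_0<\eta/2$ such that
\[
\re P(z+i\xi)\le P(z)-\sigma^2\xi^2/4\qquad(z,\xi\in[-\xi_0,\xi_0]).
\]
Then choose $\alpha_0$ so small that $|z|\le\min(\xi_0,\eta')$ and $|P(z)|\le\frac12\min(c,c')$, with the constants of Theorem \ref{thm:main}. Fourier inversion of $\xi\mapsto Z_T(z+i\xi)$ gives, for $\alpha=k/T$,
\[
e^{TI(\alpha)}\mu\{N=k\}=\frac1{2\pi}\int_{-\xi_0}^{\xi_0}\Theta_\mu(z+i\xi)e^{T(P(z+i\xi)-P(z)-i\xi P'(z))}d\xi+O(e^{-c''T}).
\]
By Laplace's method this is $(2\pi TP''(z))^{-1/2}(\Theta_\mu(z)+O(1/T))$, because the terms of relative size $T^{-1/2}$ are odd in $\xi$. This proves the local formula, which also gives the lower bounds for the tails. Markov's inequality for $e^{zN}$ gives the upper bounds $O(e^{-TI(\alpha)})$.

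Put $y=(k-\gamma T)/\sqrt T$, so that $TI(\alpha)=y^2/2\sigma^2+O(|y|^3/\sqrt T)$. For small $\alpha_0$ and $|\alpha-\gamma|\le\alpha_0$ we obtain
\[
|\mu\{N=k\}-g_T(k)|\ll T^{-1}(1+|y|^3)e^{-y^2/4\sigma^2}.
\]
The other values of $k$ have exponentially small total mass. This proves \eqref{eq:LLT}.

The event in \eqref{eq:qk} is $N(\theta,T)<k\le N(\theta,T+\tau)$. Its probability is
\[
\frac1{2\pi}\int_{-\pi}^\pi\frac{Z_{T+\tau}(i\xi)-Z_T(i\xi)}{1-e^{-i\xi}}e^{-ik\xi}\,d\xi.
\]
The error term in Theorem \ref{thm:main}(i) is holomorphic and vanishes at $0$. So for $|\xi|\le\xi_0$ the quotient is $\gamma\tau e^{TP(i\xi)}(1+O(\xi))+O(e^{-cT})$. Elsewhere it is exponentially small. Inserting $e^{TP(i\xi)}=e^{i\gamma T\xi-\sigma^2T\xi^2/2}+O(T|\xi|^3e^{-\sigma^2T\xi^2/4})$ gives \eqref{eq:qk}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:EMEI}]
Put $\psi_T=(-1)^{N(\cdot,T)}$, and normalise $\|F_i\|_{C^l}\le1$. We claim that, for each $r\ge0$ and uniformly in the $t_i$,
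\begin{equation}\label{eq:parity}
\int\psi_TF_0\prod_{i=1}^rF_i(a_{t_i}\Lambda_\theta)\,d\theta\ll_re^{-c_rT}.
\end{equation}
Choose $[t,t+S]\subset[T/2,T]$, with $S=T/(2r+2)$, containing no $t_i$ in its interior. Put
\[
w=\psi_tF_0\prod_{t_i\le t}F_i(a_{t_i}\Lambda_\theta),\qquad\Phi=(-1)^{f_{T-t-S}}\prod_{t_i\ge t+S}F_i\circ a_{t_i-t-S},
\]
where $w$ is extended periodically from the unit cube. By \eqref{eq:cont}, $|\Phi|_{1/8}^-\ll_r1$. Apply Lemma \ref{lem:thick} to $D=(-1)^{f_S}\Phi\circ a_S$, with $\rho\asymp e^{-\epsilon T}$ and $\epsilon$ small. We can take $\mathcal O\ll_r\rho$ outside $\bigcup_{j\in\cT_{T-t}}a_{-j}\Sigma_\rho$. Lemma \ref{lem:reg} and Theorem \ref{thm:haar}(c) now give \eqref{eq:parity}.

It follows that the signed measures $\psi_T\,d\theta$ satisfy \eqref{eq:EMEI} uniformly in $T$. If $T\ge b\mathsf D$, apply \eqref{eq:parity} to both sides. If $T<b\mathsf D$, mollify $\psi_T$ at scale $e^{-b'\mathsf D}$ and absorb it into $F_0$. By Lemma \ref{lem:reg}(b) and (EMEI) for Lebesgue measure, the error is
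\[
O\bigl(e^{(Cb-\kappa b')\mathsf D}+e^{(lb'-\delta_r)\mathsf D}\bigr).
\]
Choose $b'$ and then $b$ small, depending on $r$.

By \eqref{eq:parity} with $r=0$, we have $\psi_T\to0$ weakly in $L^2$. Choose $T_j\to\infty$ so that $\e(T_j)$, $|\int\psi_{T_j}|$ and all $|\int\psi_{T_i}\psi_{T_j}|$ with $i<j$ are at most $4^{-j}/10$. Let $\mu$ have density proportional to $1+\sum_{j\ge1}4^{-j}\psi_{T_j}$ on the unit cube. It satisfies (EMEI), and $\int\psi_{T_j}d\mu\ge4^{-j}/2$.
\end{proof}

\section{Averaging along unstable leaves}

For $0<\rho\le1$, let $S_\rho\varphi$ be the average of $\varphi\circ\exp(\rho Y)$ against a fixed smooth radial probability density on $\mathfrak g$ with small support. The operators $S_\rho$ and $A_k$ preserve evenness and are uniformly bounded on $\cH^s$. For $s\le1/8$ we have the usual estimates
\[
\|\varphi-S_\rho\varphi\|_2\ll\rho^s|\varphi|_s,\qquad|S_\rho\varphi|_{1/8}\ll\rho^{s-1/8}|\varphi|_s,\qquad|S_\rho\varphi|_1\ll\rho^{-1}\|\varphi\|_2.
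\]
Split $\varphi=S_\rho\varphi+(1-S_\rho)\varphi$ and optimise $\rho$ for each $Y$ in the definition of $|\cdot|_s$. This gives the interpolation inequality
\begin{equation}\label{eq:interp}
\|B\|_{\cH^s}\ll a^{1-8s}b^{8s}\qquad\text{if }\|B\|_{L^2}\le a\le b\text{ and }\|B\|_{\cH^{1/8}}\le b,
\end{equation}
for operator norms.

The next lemma says that averaging along $U$ turns regularity along $U^-$ into regularity in all directions, including the neutral ones.

\begin{lem}\label{lem:smooth}
For $0<s\le1/8$ we have $|A_k\psi|_s\ll_s2^{7ks}|\psi|^-_s$.
\end{lem}

\begin{proof}
First suppose $\|\psi\|_2\le1$ and $|\psi|_1^-\ll\omega$, where $\omega\ge1$. We show that
\begin{equation}\label{eq:seventh}
\|(A_k\psi)\circ\exp Y-A_k\psi\|_2\ll2^k(\omega|Y|)^{1/7}.
\end{equation}

Write $\pi(g)\psi=\psi\circ g^{-1}$. Let $(E,H,F)$ be an $M$-conjugate of the $\mathfrak{sl}_2$-triple of elementary matrices $(E_{1d},E_{11}-E_{dd},E_{d1})$. For small $\omega|t|$, put $\eta=(\omega|t|)^{1/6}$ and $r=\eta/\omega$. Let $A$ be the average of $\pi(e^{xE})$ over $|x|\le\eta$, and $B$ that of $\pi(e^{yF})$ over $|y|\le r$. Then $A_k=A_kA+O(2^k\eta)$ and $\psi=B\psi+O(\eta)$. Also $B$ commutes with $\pi(e^{tH})$ up to $O(|t|)$. Hence
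\[
\|A_k(\pi(e^{tH})-1)\psi\|_2\ll2^k\eta+\|AB(\pi(e^{tH})-1)\|.
\]
The square of the last norm is at most $2\|BA^2B(\pi(e^{tH})-1)\|$. Here $BA^2B$ is the average of $\pi(e^{y_1F}e^{xE}e^{y_2F})$, where $y_1,y_2$ are uniform on $[-r,r]$ and $x$ has the triangular density on $[-2\eta,2\eta]$. A $2\times2$ computation shows that right multiplication by $e^{tH}$ sends
\[
(y_1,x,y_2)\longmapsto\Bigl(y_1+\frac{1-e^t}x,\ e^{-t}x,\ e^{2t}y_2+\frac{e^{2t}-e^t}x\Bigr).
\]
This changes the law by $O(|t|+\mathbb E\min(1,|t|/(r|x|)))\ll(|t|/(r\eta))^{1/2}=\eta^2$ in total variation. Therefore $\|A_k(\pi(e^{tH})-1)\psi\|_2\ll2^k(\omega|t|)^{1/6}$.

The elements $H$ span $\mathfrak m$. Indeed, their span is an ideal, and $E_{11}-E_{dd}$ has a nonzero component in the centre and in each simple factor. Write $g\in M$ near the identity as a product $\prod e^{t_iH_i}$ and telescope. Bounded $M$-translates of $\psi$ satisfy the same hypotheses, so
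\[
\|A_k(\pi(g)-1)\psi\|_2\ll2^k(\omega\dist(g,1))^{1/6}.
\]

Let $\psi'$ be a mollification of $\psi$ along $M$ at scale $\rho\le1/\omega$. Then $\|A_k(\psi-\psi')\|_2\ll2^k(\omega\rho)^{1/6}$. Along $\mathfrak m\oplus\mathfrak u^-$, the function $\psi'$ is $O(1/\rho)$-Lipschitz in $L^2$. By \eqref{eq:gauss}, the left side of \eqref{eq:seventh} for $\psi'$ is $O(|Y|(\rho^{-1}+2^k))$. Taking $\omega\rho=(\omega|Y|)^{6/7}$ proves \eqref{eq:seventh}, which is trivial unless $\omega|Y|$ is small.

Finally let $|\psi|_s^-\le1$. Differences of mollifications along $U^-$ at the scales $2^{-i}$ give $\psi=\sum_{i\ge0}\psi_i$, with $\|\psi_i\|_2\ll2^{-is}$ and $|\psi_i|^-_1\ll2^{i(1-s)}$. By \eqref{eq:seventh},
\[
\|(A_k\psi)\circ\exp Y-A_k\psi\|_2\ll\sum_i2^{-is}\min(1,2^{i+7k}|Y|)^{1/7}\ll_s(2^{7k}|Y|)^s.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:mix}
For $t\ge0$ we have $\|A_k(\psi\circ a_t)-\mu_\X(\psi)\|_2\ll2^ke^{-ct}|\psi|_1^-$.
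\end{lem}

\begin{proof}
We may assume $\mu_\X(\psi)=0$ and $r:=2^{-k}e^{\lambda t}\ge1$. The left side is the norm of the average of $\psi\circ u(\vartheta)$ over $[-r,r]^{mn}$. Replacing $\psi$ by $A_0\psi$ costs $O(\|\psi\|_2/r)$. By Lemma \ref{lem:smooth}, $|A_0\psi|_{1/8}\ll|\psi|_1^-$. Expand the square and apply (E1).
\end{proof}

\begin{lem}\label{lem:rare}
There is $c_1>0$ such that, for $0\le t\le T$, $0<\e\le2$ and $\varphi\ge0$,
\[
\bigl\|A_k\bigl(1_{\Sigma_\e}\circ a_t\cdot(S_\rho\varphi)\circ a_T\bigr)\bigr\|_2\ll(\e^{1/2}+2^k\rho^{-1}e^{-c_1T})\|\varphi\|_2.
\]
\end{lem}

\begin{proof}
Let $\|\varphi\|_2=1$. Replace the indicator by an $\e^{-1}$-Lipschitz majorant $F\le1_{\Sigma_{2\e}}$. If $t\ge T/2$, apply Lemma \ref{lem:mix} to $\psi=F\cdot(S_\rho\varphi)\circ a_{T-t}$. This function has $\mu_\X(\psi)\ll\e^{1/2}$ and $|\psi|_1^-\ll\e^{-1}+\rho^{-1}$.

If $t<T/2$, pair with a unit vector $\varphi'$. We must bound $\langle\psi',(S_\rho\varphi)\circ a_{T-t}\rangle$, where $\psi'=F\cdot(A_k\varphi')\circ a_{-t}$. We have $|\mu_\X(\psi')|\ll\e^{1/2}$ and $\|\psi'-A_j\psi'\|_2\ll2^{-j}(2^k+\e^{-1})$. Move $A_j$ to the other factor and apply Lemma \ref{lem:mix}, with $2^j\asymp e^{cT/4}$.

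In both cases the bound is $O(\e^{1/2}+2^k\rho^{-1}\e^{-1}e^{-cT/4})$. Finally increase $\e$ to $e^{-cT/8}$ if it is smaller.
\end{proof}

\section{Transfer operators}\label{sec:op}

In this section all functions are even, and $s=1/400$. Let $\cE$ be the Banach space of sequences $(\varphi_j)_{j\ge0}$ with norm $\sum_j2^{-8sj}|\varphi_j|_s$. Put $\Delta_0=1$, and for $j\ge1$ put
\[
\Delta_j\varphi=\varphi-2^{-mn}\sum_{\vartheta\in\{\pm2^{-j}\}^{mn}}\varphi\circ u(\vartheta).
\]
Then $\Delta_jA_j=A_j-A_{j-1}$, so $\sum_j\Delta_jA_j=1$ strongly on $L^2$.

To a bounded operator $V$ on $L^2$ we attach the matrix $[V]=(A_kV\Delta_j)_{k,j\ge0}$. When the matrices are bounded on $\cE$, the last identity gives $[V][V']=[VV']$. It also shows that $[V]$ sends $(A_j\Phi)_j$ to $(A_kV\Phi)_k$.

\subsection{An estimate for a single weight}
Let $T\ge1$, $L=e^{\lambda T}$ and $R\ge1$. Call $W$ \emph{$(T,R)$-regular} if $|W|\ll1$, and $W$ is $O(RL)$-Lipschitz on $\X$ and $O(R)$-Lipschitz along $U^-$.

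\begin{prop}\label{prop:single}
Let $R^{25}\le L$, let $W$ be $(T,R)$-regular, and put $V\varphi=W\cdot\varphi\circ a_T$. Then
\[
\|[V]\|_\cE\ll R^{-s}+R^{25s}\omega^{1/2},\qquad\text{where }\omega=\max_{2^k\le R^{10}}\|A_kVS_{R^{-26}}\|_{L^2}.
\]
The same holds for $V\varphi=W\cdot(\varphi-\mu_\X(\varphi))\circ a_T$.
\end{prop}

\begin{proof}
The following estimates apply to both choices of $V$. Put $\ell_k=\min(2^k,L)$ and $Q_k=R2^k/\ell_k$. We have
\[
\|V(\varphi\circ u(\vartheta))-(V\varphi)\circ u(\vartheta/L)\|_2\ll R|\vartheta|\|\varphi\|_2.
\]
Composing with $u(\vartheta/L)$ changes $A_k$ by $O(2^k|\vartheta|/L)$. Therefore
\[
\|A_kV\Delta_j\|_{L^2}\ll\min(1,2^{-j}Q_k).
\]
Since $a_T$ contracts $U^-$ by the factor $L$, Lemma \ref{lem:smooth} gives
\begin{equation}\label{eq:LY}
|A_kV\varphi|_{s'}\ll2^{7ks'}\bigl(R^{s'}\|\varphi\|_2+L^{-s'}|\varphi|_{s'}\bigr),\qquad s'\in\{s,\tfrac18\}.
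\end{equation}
Directly from the definitions, $\|V\|_{\cH^{1/8}}\ll(RL)^{1/8}$. Together these give $\|A_kV\Delta_j\|_{\cH^{1/8}}\ll(R\ell_k^7)^{1/8}$. By \eqref{eq:interp},
\[
b_{kj}:=2^{8s(j-k)}\|A_kV\Delta_j\|_{\cH^s}\ll R^{9s}\ell_k^{-s}\min(2^j/Q_k,\,Q_k/2^j)^{8s}.
\]

We must bound $\sup_j\sum_kb_{kj}$. The terms with $2^k>R^{10}$ contribute $O(R^{-s})$: use the decay of $\ell_k^{-s}$ while $2^k\le L$, and the last factor beyond that. For $2^k\le R^{10}$ we have $Q_k=R$, so these terms also contribute $O(R^{-s})$ if $2^j>R^3$.

Now let $2^j\le R^3$ and $2^k\le R^{10}$. Then $b_{kj}\ll R^{24s}2^{-8sk}\|A_kV\|_{\cH^s}$. With $\rho=R^{-26}$, \eqref{eq:LY} and \eqref{eq:interp} give
\[
\|A_kV(1-S_\rho)\|_{\cH^s}\ll2^{7sk}R^{-25s},\qquad\|A_kVS_\rho\|_{\cH^s}\ll2^{7sk}R^s\omega^{1-8s}.
\]
Since $\omega\ll1$, summing over $k$ completes the proof.
\end{proof}

Fix $\delta=\min(c_1/38,\lambda/25)$, and let $R\le e^{\delta T}$. Suppose that $W$ is $(T,R)$-regular and vanishes outside a union of $O(T)$ sets $a_{-t_i}\Sigma_{\e_i}$, with $t_i\in[0,T]$. Lemma \ref{lem:rare} gives $\omega\ll\sum\e_i^{1/2}+TR^{36}e^{-c_1T}\ll\sum\e_i^{1/2}+R^{-1}$. Since $26s<1/12$, we conclude that
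\begin{equation}\label{eq:small}
\sum_i\e_i^{1/2}\ll R^{-1/6}\quad\Longrightarrow\quad\|[V]\|_\cE\ll R^{-s}.
\end{equation}

\subsection{An approximate semigroup}
With $\chi$ as in the proof of Proposition \ref{prop:transfer}, and $1\le R\le e^{\delta T}$, define
\[
W^z_{T,R}(\Lambda)=e^{zf_T(\Lambda)}\prod_{t\in\cT_T}\chi\bigl(\dist(a_t\Lambda,\Sigma)/\e_t\bigr),\qquad\e_t=\frac1{R(1+\min(t,T-t))^4}.
\]
The product vanishes near the discontinuities of $f_T$. Moreover
\[
\sum_te^{-\lambda t}/\e_t\ll R,\qquad\sum_te^{\lambda t}/\e_t\ll RL,\qquad\sum_t\e_t^{1/2}\ll R^{-1/2}.
\]
So $e^{-C|\re z|T}W^z_{T,R}$ is $(T,R)$-regular. Let $\cL_{T,R}(z)$ be the matrix of $\varphi\mapsto W^z_{T,R}\cdot\varphi\circ a_T$. It is a polynomial in $e^z$ with bounded operator coefficients. Put $\cL_T=\cL_{T,e^{\delta T}}$.

Apply \eqref{eq:small} to $W^z_{T,R}-W^z_{T,R'}$ for $R\le R'\le2R$, and sum dyadically. Using also Proposition \ref{prop:single} with $R=1$, we get
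\begin{equation}\label{eq:trunc}
\|\cL_T-\cL_{T,R}\|\ll e^{C|\re z|T}R^{-s},\qquad\|\cL_T\|\ll e^{C|\re z|T}.
\end{equation}

Call $T,T'\ge1$ \emph{comparable} if $T/2\le T'\le2T$. By the cocycle identity, the weights of $\cL_{T+T'}$ and $\cL_T\cL_{T'}$ agree wherever all the cut-offs equal $1$. Apply \eqref{eq:small} to their difference with $R=e^{\delta(T+T')}$, noting that $e^{\delta T},e^{\delta T'}\ge R^{1/3}$. For comparable $T,T'$ and $|\re z|$ below a fixed constant, this gives
\begin{equation}\label{eq:semi}
\|\cL_{T+T'}-\cL_T\cL_{T'}\|\ll e^{-c_2(T+T')},\qquad c_2=s\delta/2.
\end{equation}

Let $\mathbf e=(1,1,\dots)\in\cE$, and define the functional $\mathbf m((\varphi_j))=\mu_\X(\varphi_0)$. Then $\mathbf e\otimes\mathbf m$ is the matrix of the projection onto constants.

\begin{lem}\label{lem:base}
As $T\to\infty$, we have $\cL_T(0)\to\mathbf e\otimes\mathbf m$ in norm. For $\xi\in\R\setminus2\pi\Z$, we have $\liminf_T\|\cL_T(i\xi)\|=0$.
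\end{lem}

\begin{proof}
By \eqref{eq:small}, replacing the weight of $\cL_T(0)$ by $1$ changes the operator by $o(1)$. The first claim then follows from the last assertion of Proposition \ref{prop:single}, with $R=e^{\delta T}$, and Lemma \ref{lem:mix}.

By Proposition \ref{prop:aper} and the Koopman--von Neumann theorem, $\cU^T\to0$ weakly along a sequence of integers. We let $T$ run through this sequence. If $\varphi$ is bounded and Lipschitz, then $|\cU^T\varphi|^-_{1/8}$ is bounded by \eqref{eq:cont}. By Lemma \ref{lem:smooth}, for fixed $k$ the functions $A_k\cU^T\varphi$ are bounded in $\cH^{1/8}\cap L^\infty$, and hence precompact in $L^2$. So they tend to $0$ in norm. By density, $A_k\cU^T\to0$ strongly.

Fix $R$ and put $\rho=R^{-26}$. Choose a compactly supported Lipschitz function $0\le\chi_0\le1$ with $\|1-\chi_0\|_2\le1/R$. Let $V$ be the operator with weight $W^{i\xi}_{T,R}$, and write
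\[
A_kVS_\rho=A_k(V-\cU^T)S_\rho+A_k\cU^T(1-\chi_0)S_\rho+A_k\cU^T\chi_0S_\rho.
\]
The first term has $L^2$ operator norm $O(R^{-1/2})+o(1)$, by Lemma \ref{lem:rare}. The second has norm at most $R^{-1}+o(1)$, by Lemma \ref{lem:mix} applied to $(1-\chi_0)S_\rho|\varphi|$. The third tends to $0$ in norm, because $\chi_0S_\rho$ is compact. Proposition \ref{prop:single} and \eqref{eq:trunc} give $\liminf\|\cL_T(i\xi)\|\ll R^{-s}$. Let $R\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:haar}}
The $k$th component of $\cL_T\mathbf e$ is $A_kW^z_{T,e^{\delta T}}$. By Lemma \ref{lem:sing},
\begin{equation}\label{eq:true}
\|W^z_{T,e^{\delta T}}-e^{zf_T}\|_2\ll e^{(C|\re z|-\delta/2)T}.
\end{equation}

\begin{proof}[Proof of (b) and (c)]
By Lemma \ref{lem:base}, there is an arbitrarily large $T_0$ with $\|\cL_{T_0}(z)\|\le1/4$ for $z$ near $i\xi$. By \eqref{eq:semi}, the numbers $x_j=\|\cL_{2^jT_0}(z)\|$ satisfy $x_{j+1}\le x_j^2+4^{-2^{j+1}}$. Induction gives $x_j\le2^{-1-2^j}$.

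Every large $T$ is the sum of some $2^jT_0$ and a comparable number. So \eqref{eq:semi} and \eqref{eq:trunc} give $\|\cL_T(z)\|\ll e^{-cT}$ on a smaller neighbourhood of $i\xi$. Applying this to $\mathbf e$ and using \eqref{eq:true} proves (b). For (c), take $z=i\pi$ and apply it to $(A_j\Phi)_j$, which has bounded norm in $\cE$ by Lemma \ref{lem:smooth}.
\end{proof}

\begin{proof}[Proof of (a)]
An operator $\cL$ with $\zeta=\mathbf m(\cL\mathbf e)\ne0$ can be written uniquely as
\[
\cL=\zeta(v\otimes w+B),\qquad\mathbf m(v)=w(\mathbf e)=1,\quad B\mathbf e=0,\quad\mathbf mB=0.
\]
Let $\cL'$ have data $\zeta',v',w',B'$, and put $a=w(v')$. If $a\neq0$, the data of $\cL\cL'$ are
\begin{equation}\label{eq:prod}
a\zeta\zeta',\qquad v+\frac{Bv'}a,\qquad w'+\frac{wB'}a,\qquad\frac{BB'}a-\frac{(Bv')\otimes(wB')}{a^2}.
\end{equation}
Call $\cL$ \emph{good} if $\|v-\mathbf e\|$, $\|w-\mathbf m\|$ and $\|B\|$ are below a small fixed constant. If $\cL,\cL'$ are good, then $|a-1|\le1/2$. Perturbing $\cL\cL'$ by an operator of norm $\epsilon|\zeta\zeta'|$, with $\epsilon$ small, then changes the first entry of \eqref{eq:prod} by $O(\epsilon|\zeta\zeta'|)$ and the others by $O(\epsilon)$.

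Choose $\e$ small, then $T_0$ large, then $\eta$ small. By Lemma \ref{lem:base}, \eqref{eq:trunc} and Cauchy's estimate, we can arrange that for $T\in[T_0,2T_0]$ and $|z|<\eta$ the data $(\zeta_T,v_T,w_T,B_T)$ of $\cL_T(z)$ are within $\e$ of $(1,\mathbf e,\mathbf m,0)$. We can also arrange that the norm in \eqref{eq:semi} is at most $(\e/8)^{(T+T')/T_0}$ for comparable $T,T'\ge T_0$.

Fix $T\in[T_0,2T_0]$. We claim that each $\cL_{2^jT}$ is good, and that
\[
|\zeta_{2^jT}|\ge4\cdot8^{-2^j},\qquad r_j:=\|B_{2^jT}\|\le(2C)^{2^j-1}\e^{2^j},
\]
with $C\ge1$ independent of $\e$. If this holds up to $j$, then the relative error in the next doubling is at most $\e^{2^{j+1}}$. So \eqref{eq:prod} gives
\[
|\zeta_{2^{j+1}T}|\ge|\zeta_{2^jT}|^2/4,\qquad r_{j+1}\le C(r_j^2+\e^{2^{j+1}}).
\]
It also shows that $v$ and $w$ move by $O((2C\e)^{2^j})$. These increments have sum $O(\e)$, so goodness persists and the claim follows.

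Thus for all $T\ge T_0$ the operator $\cL_T$ is good, $|\zeta_T|\ge8^{-T/T_0}$, and $\|B_T\|\ll e^{-cT}$. For comparable $T,T'$, \eqref{eq:semi} and \eqref{eq:prod} now give $v_{T+T'}=v_T+O(e^{-cT})$ and $w_{T+T'}=w_{T'}+O(e^{-cT})$. Hence $v_T$ and $w_T$ converge exponentially fast to limits $v_\infty$ and $w_\infty$.

Let $F_T$ be the holomorphic logarithm of $\zeta_T(z)$ that is real at $z=0$. The first entry of \eqref{eq:prod} gives
\[
F_{T+T'}=F_T+F_{T'}+\log w_\infty(v_\infty)+O(e^{-cT}).
\]
Let $T\le T'\le3T/2$ and $0\le\tau\le1$. Splitting $T+T'+\tau$ in two ways, we find
\[
F_{T+\tau}-F_T=F_{T'+\tau}-F_{T'}+O(e^{-cT}).
\]
So $F_{T+\tau}-F_T$ converges exponentially fast, uniformly in $\tau$ and $z$. The limit is additive and measurable in $\tau$, so it equals $\tau P(z)$ for a holomorphic function $P$. Since $\zeta_T(0)\to1$, we have $P(0)=0$. Consequently
\[
\cL_{T+\tau}\mathbf e-e^{\tau P}\cL_T\mathbf e=\zeta_{T+\tau}v_{T+\tau}-e^{\tau P}\zeta_Tv_T=O(e^{(C|z|-c)T}).
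\]
Shrink $\eta$, take the $k$th component and use \eqref{eq:true}. This proves (a).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AG} G. Aggarwal and A. Ghosh, \emph{L\'evy--Khintchine theorems: effective results and central limit theorems}, arXiv:2504.20718.
\bibitem{Ar} P. Arnoux, \emph{Le codage du flot g\'eod\'esique sur la surface modulaire}, Enseign. Math. 40 (1994).
\bibitem{BT} V. Baladi and M. Tsujii, \emph{Anisotropic H\"older and Sobolev spaces for hyperbolic diffeomorphisms}, Ann. Inst. Fourier 57 (2007).
\bibitem{BV} V. Baladi and B. Vall\'ee, \emph{Euclidean algorithms are Gaussian}, J. Number Theory 110 (2005).
\bibitem{BHZ} T. B\'enard, W. He and H. Zhang, \emph{Khintchine dichotomy and Schmidt estimates for self-similar measures on $\R^d$}, arXiv:2508.09076.
\bibitem{BG} M. Bj\"orklund and A. Gorodnik, \emph{Central limit theorems for Diophantine approximants}, Math. Ann. 374 (2019).
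\bibitem{CF} R. Castorrini and K. Fernando, \emph{Dolgopyat estimate for partially hyperbolic systems: limit theorems and exponential mixing}, arXiv:2611.06314.
\bibitem{CC} Y. Cheung and N. Chevallier, \emph{L\'evy--Khintchin theorem for best simultaneous Diophantine approximations}, Ann. Sci. \'Ec. Norm. Sup\'er. 57 (2024).
\bibitem{DD} J. DeWitt and D. Dolgopyat, \emph{Conservative coexpanding on average diffeomorphisms}, preprint (2025).
\bibitem{GL} S. Gou\"ezel and C. Liverani, \emph{Banach spaces adapted to Anosov systems}, Ergodic Theory Dynam. Systems 26 (2006).
\bibitem{KM1} D. Kleinbock and G. Margulis, \emph{Bounded orbits of nonquasiunipotent flows on homogeneous spaces}, Amer. Math. Soc. Transl. Ser. 2, 171 (1996).
\bibitem{KM2} D. Kleinbock and G. Margulis, \emph{On effective equidistribution of expanding translates of certain orbits in the space of lattices}, in Number Theory, Analysis and Geometry, Springer (2012).
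\bibitem{Li} C. Liverani, \emph{On contact Anosov flows}, Ann. of Math. 159 (2004).
\bibitem{MLLT} \emph{Mixing local limit theorems and Edgeworth expansions for algebraic automorphisms and homogeneous flows}, arXiv:2612.28054.
\bibitem{Mo} T. Morita, \emph{Local limit theorem and distribution of periodic orbits of Lasota--Yorke transformations with infinite Markov partition}, J. Math. Soc. Japan 46 (1994).
\bibitem{Ro} C. A. Rogers, \emph{Mean values over the space of lattices}, Acta Math. 94 (1955).
\bibitem{ShW} U. Shapira and B. Weiss, \emph{Geometric and arithmetic aspects of approximation vectors}, preprint (2022).
\bibitem{Si} C. L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of Math. 46 (1945).
\bibitem{SiW} D. Simmons and B. Weiss, \emph{Random walks on homogeneous spaces and Diophantine approximation on fractals}, Invent. Math. 216 (2019).
\bibitem{Ta} H. Takahasi, \emph{Large deviations for denominators of continued fractions}, arXiv:1904.06531.
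\end{thebibliography}

\end{document}
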